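\documentclass[11pt]{amsart}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\CH}{\operatorname{CH}}
\newcommand{\Corr}{\operatorname{Corr}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\td}{\operatorname{td}}
\newcommand{\hg}{\mathrm{hg}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\FF}{\mathfrak F}
\newcommand{\cF}{\check{\mathfrak F}}
\newcommand{\pp}{\mathfrak p}
\newcommand{\qq}{\mathfrak q}
\newcommand{\ee}{\mathfrak e}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
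\newcommand{\cQ}{\mathcal Q}

\begin{document}
\title{Perversity of Chern Classes for Ng\^o Fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the $k$-th Chern class of the total space of an Ng\^o fibration has strong perversity $k$, at the level of relative Chow motives. This extends a theorem of Ghosh on compactified Jacobians, and covers all projective Lagrangian fibrations over a nonsingular base. For compactified Jacobians we lower the bound to $2\lfloor k/2\rfloor$. Both bounds are attained whenever they are at most twice the fiber dimension, and the hypothesis of $\delta$-regularity cannot be dropped.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}
Varieties are quasi-projective over $\mathbb C$. Chow groups and cohomology have rational coefficients unless stated otherwise, and functors applied to complexes are derived.

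\subsection{Overview}
Let $\bar J\to B$ be the compactified Jacobian of a flat family of integral projective locally planar curves. Assume that $B$ and $\bar J$ are nonsingular and that the family has a section through its smooth locus. Ghosh \cite[Theorem 0.1]{Gh} proved that
\[
c_k(T_{\bar J})\in P_k\CH^k(\bar J),\qquad c_k(T_{\bar J})\in P_kH^{2k}(\bar J),
\]
where $P_\bullet$ is the motivic perverse filtration of Maulik--Shen--Yin \cite{MSY1}. The trivial bound would be $2k$. His proof, and the filtration itself, depend on Arinkin's autoduality \cite{A2}. We show that the bound needs only the action of the Jacobian and the Severi inequality, so that it holds in the setting of Ng\^o's support theorem \cite{Ng}.

\begin{defn}\label{def:ngo}
Let $\pi:X\to B$ be a flat projective morphism of nonsingular varieties with connected fibers of dimension $g$. We call $\pi$ a \emph{weak abelian fibration} if a smooth commutative group scheme $J\to B$ of finite type, with connected fibers of dimension $g$, acts on $X$ over $B$ with affine stabilizers. Let $\delta(b)$ be the dimension of the largest connected affine subgroup of $J_b$. We call $\pi$ an \emph{Ng\^o fibration} if it is also \emph{$\delta$-regular}:
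\[
\operatorname{codim}_B\{b:\delta(b)\geq d\}\geq d\quad\text{for all }d.
\]
\end{defn}

The fibers may be reducible or nonreduced. We assume no section, no dual fibration and no condition on the supports. The terms in our main result are explained in Section \ref{sec1}.

\begin{thm}\label{thm:main}
Let $\pi:X\to B$ be an Ng\^o fibration. There is a canonical motivic perverse filtration $P_\bullet\mathfrak h(X)$, equal to the one in \cite{MSY1,Gh} for compactified Jacobians, for which $c_k(T_X)$ has strong perversity $k$ for every $k$. In particular,
\[
c_k(T_X)\in P_k\CH^k(X),\qquad c_k(T_X)\in P_kH^{2k}(X).
\]
The same holds for every homogeneous class of codimension $k$. These include polynomials in the Chern classes of $T_X$ and of $J$-equivariant vector bundles, and classes of $J$-invariant subvarieties.
\end{thm}

De Cataldo, Kim and Schnell \cite{dCKS}, extending \cite{Kim,Sa}, show that a projective Lagrangian fibration over a nonsingular base carries a group scheme as in Definition \ref{def:ngo} and is $\delta$-regular. Hence:

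\begin{cor}
Theorem \ref{thm:main} holds for every projective Lagrangian fibration of a nonsingular symplectic variety over a nonsingular base.
\end{cor}

For compactified Jacobians, Ghosh's bound is never attained when $k$ is odd.

\begin{thm}\label{thm:parity}
Let $\bar J\to B$ be the degree $0$ compactified Jacobian of a flat family of integral projective locally planar curves, with $B$ and $\bar J$ nonsingular. No section is assumed. Then $c_k(T_{\bar J})$ has strong perversity $2\lfloor k/2\rfloor$. Consequently
\[
c_{k_1}(T_{\bar J})\cdots c_{k_n}(T_{\bar J})\in P_s\CH^\bullet(\bar J),\qquad s=\sum_i2\lfloor k_i/2\rfloor,
\]
and likewise in cohomology.
\end{thm}

The filtration ends at $P_{2g}$. Up to this, neither theorem can be improved. Say that a cohomology class has \emph{perversity exactly} $s$ if it lies in $P_s$ but not in $P_{s-1}$.

\begin{thm}\label{thm:sharp}
Let $g\geq1$ and $k\geq0$.
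\begin{enumerate}
\item There is an Ng\^o fibration of relative dimension $g$ for which $c_k$ has perversity exactly $\min(k,2g)$.
\item There is a family as in Theorem \ref{thm:parity}, of genus $g$, for which $c_k$ has perversity exactly $\min(2\lfloor k/2\rfloor,2g)$.
\item A weak abelian fibration over a projective base is $\delta$-regular if and only if $[Z]\in P_{d}H^{2d}(X)$ for every $d$ and every $J$-invariant subvariety $Z$ of codimension $d$. There is a weak abelian fibration with $c_3(T_X)\notin P_3H^6(X)$.
\end{enumerate}
\end{thm}

Theorem \ref{thm:main} gives, for all Lagrangian fibrations, the filtration form of a conjecture on Chern classes made for Lagrangian compactified Jacobians in \cite[Section 3]{BMSY}. The conjecture itself concerns a motivic splitting of the filtration, and we do not prove it.

In global cohomology, the bound was known for the $\mathrm{GL}_n$ Hitchin system through $P=W$ \cite{MS}, and for compact hyper-K\"ahler manifolds it follows from \cite{SY}. Among recent works, Maulik--Shen--Yin \cite{MSY3} construct a multiplicative sheaf-theoretic splitting for Lagrangian compactified Jacobians. Wang--Wang--Yu \cite{WWY} prove that equivariant pullbacks between Ng\^o fibrations respect perverse truncations, under a rank inequality. Both work with constructible sheaves rather than Chow groups. A motivic decomposition for certain toroidal abelian fibrations is given in \cite{BFIM}.

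Our proof builds on the following ideas. The codimension estimate is Arinkin's \cite{A1,A2}. Turning it into Fourier vanishing, and then into projectors, is the method of \cite{MSY1}. Inserting Chern classes by means of Adams operations is due to Ghosh \cite{Gh}. In place of a Poincar\'e sheaf we use one Fourier kernel for each support of the decomposition theorem, built from a relatively ample line bundle. These kernels need not be invertible. A suitable quadratic expression in them is, by a nilpotence argument resting on \cite{Ki,Voe,Voi}.

\subsection{Outline of the Paper}
Section \ref{sec1} fixes notation and introduces homogeneous classes. Section \ref{sec2} proves the codimension estimate and Fourier vanishing. Section \ref{sec3} constructs the kernels and the filtration. Section \ref{sec4} proves the perversity bounds and ends with the examples.

\section{Motivic Perverse Filtrations}\label{sec1}
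Until Section \ref{sec:ex}, $\pi:X\to B$ is an Ng\^o fibration of relative dimension $g$.

\subsection{Relative Chow Motives}
Following \cite{CH}, for $X_1,X_2$ nonsingular and projective over $B$ we put
\[
\Corr^k_B(X_1,X_2)=\CH_{\dim X_2-k}(X_1\times_BX_2).
\]
Correspondences are composed by refined intersection along the middle factor. The class of the diagonal is denoted by $1$. We identify $\gamma\in\CH^k(X)$ with $\Delta_*\gamma\in\Corr^k_B(X,X)$, and write $\nu_*,\nu^*$ for the graph of a morphism $\nu$ and its transpose. For $\mathfrak Z\in\CH_\bullet(X\times_BX)$, the component $\mathfrak Z_j$ of codimension $j$ is a correspondence of degree $j-g$.

A correspondence is \emph{supported over} a closed set $T\subset B$ if it is pushed forward from the preimage of $T$, or equivalently vanishes over $B\setminus T$. If two correspondences are supported over $T$ and $T'$, their composite is supported over $T\cap T'$.

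A correspondence of degree $k$ has a realization $\pi_*\Q\to\pi_*\Q[2k]$. The decomposition theorem \cite{BBD} gives
\[
\pi_*\Q_X\simeq\bigoplus_jK^j[-j-\dim B],\qquad K^j=\bigoplus_TK^j_T,
\]
where $K^j_T$ is a semisimple perverse sheaf with strict support $T$. We call $T$ a \emph{support} if some $K^j_T$ is nonzero. A correspondence of degree $0$ acts on each $K^j_T$. We let $P_jH^\bullet(X)$ be the image of the cohomology of ${}^p\tau_{\leq j+\dim B}\pi_*\Q$.

\begin{defn}[see \cite{MSY2}]
A \emph{motivic perverse filtration} is a sequence of motives $P_k\mathfrak h(X)=(X,\pp_k,0)$, with $\pp_k\in\Corr^0_B(X,X)$ projectors, such that
\begin{itemize}
\item $\pp_k=0$ for $k<0$, and $\pp_k=1$ for $k\geq2g$;
\item $\pp_{k+1}\circ\pp_k=\pp_k$;
\item the realization of $\pp_k$ has image ${}^p\tau_{\leq k+\dim B}\pi_*\Q$.
\end{itemize}
Put $\qq_{k+1}=1-\pp_k$ and $P_k\CH^\bullet(X)=\pp_k\CH^\bullet(X)$. Two such filtrations are \emph{equal} if $\qq_{k+1}\circ\pp'_k=\qq'_{k+1}\circ\pp_k=0$ for all $k$. A class $\gamma\in\CH^\bullet(X)$ has \emph{strong perversity} $s$ if
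\[
\qq_{i+s+1}\circ\gamma\circ\pp_i=0\quad\text{for all }i.
\]
\end{defn}

Strong perversities add under products, and the realization of the condition is strong perversity in the sense of \cite{MS}. The class $\qq_1[X]\in\CH^0(X)$ is homologically trivial, hence zero. So a class of strong perversity $s$ lies in $P_s\CH^\bullet(X)$, and its cohomology class lies in $P_sH^\bullet(X)$.

For $\cQ,\cQ'\in D^b(X\times_BX)$ and $E\in D^b(X)$, set
\begin{equation}\label{eq:K}
\cK=p_{13*}(p_{12}^*\cQ\otimes p_2^*E\otimes p_{23}^*\cQ').
\end{equation}
The embedding of $X\times_BX\times_BX$ in $(X\times_BX)^2$ is regular, with normal bundle $p_2^*T_X$. Thus $\cK$ is bounded, and singular Riemann--Roch \cite[Theorem 18.3, Example 18.3.1]{Fu} gives
\begin{equation}\label{eq:RR}
\tau(\cK)=\tau(\cQ')\circ\bigl(\ch(E)\td(T_X)^{-1}\bigr)\circ\tau(\cQ).
\end{equation}

\subsection{Homogeneous Classes}
In this subsection $J$ can be any smooth commutative group scheme over $B$ with connected fibers. Let it act on a $B$-scheme $Y$. Denote the action and the projection by $m,p:J\times_BY\to Y$, and let $\mathbf t(t,y)=(t,ty)$ be the universal translation of $J\times_BY$. Functorial resolution of singularities \cite[Theorem 3.36]{Ko} commutes with the smooth maps $m$ and $p$, so it is $J$-equivariant.

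\begin{defn}
A complex $E\in D^b(Y)$ is \emph{homogeneous} if $m^*E\simeq p^*E\otimes\cN$ for a line bundle $\cN$ pulled back from $J$. No cocycle condition is imposed. For $Y$ nonsingular, the \emph{homogeneous classes} $\CH^\bullet_\hg(Y)$ are the linear combinations of Chern characters of homogeneous complexes.
\end{defn}

\begin{lem}\label{lem:hg}
$\CH^\bullet_\hg(Y)$ is a graded subring of $\CH^\bullet(Y)$. It contains the pullback of $\CH^\bullet(B)$, the Chern classes of $T_Y$ and of equivariant vector bundles, and the classes of invariant subvarieties.
\end{lem}
\begin{proof}
Homogeneity is preserved by tensor products, and by the exterior powers of a complex, defined as the antisymmetric summands of its tensor powers. So for $E$ homogeneous the ring contains $\ch(\psi^NE)=\sum_kN^k\ch_k(E)$ for all $N\geq1$, and therefore each $\ch_k(E)$.

Equivariant bundles and pullbacks from $B$ are homogeneous. So is the cotangent complex $\mathbb L_{Y/B}$. Indeed, $p^*\mathbb L_{Y/B}\simeq\mathbb L_{J\times_BY/J}$ by flat base change, and $m=p\circ\mathbf t$ with $\mathbf t$ an automorphism over $J$. In $K$-theory $\Omega_Y$ is the sum of $\mathbb L_{Y/B}$ and the pullback of $\Omega_B$, which gives the Chern classes of $T_Y$.

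Finally, let $w:W\to Y$ be an equivariant resolution of an invariant subvariety. By flat base change $w_*$ preserves homogeneous complexes. Grothendieck--Riemann--Roch then gives $w_*\CH_\hg(W)\subset\CH_\hg(Y)$.
\end{proof}

We call a correspondence between $J$-varieties \emph{invariant} if $m^*\mathfrak Z=p^*\mathfrak Z$ in the Chow group, for the diagonal action. Equivalently, its base change along $J\to B$ commutes with $\mathbf t$. Graphs of equivariant maps are invariant, and so are transposes, composites and graded components of invariant correspondences.

\section{Codimension Estimates and Fourier Vanishing}\label{sec2}

\subsection{The Action on a Fiber}
Given a relatively ample line bundle $L$ on $X$, let $\cB$ be the line bundle on $J\times_BX$ described on points by
\[
\cB(t,x)=L_{tx}\otimes L_{(-t)x}^{-1}.
\]
Fix a geometric point $b$ of $B$. Put $G=J_b$, and let
\[
0\to R\to G\xrightarrow{\rho}A\to0
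\]
be its Chevalley sequence, with $A$ an abelian variety and $\dim R=\delta(b)$. A character $\chi$ of $R$ gives a translation invariant line bundle $L_\chi\in\Pic^0(A)$.

\begin{lem}\label{lem:torsor}
Let $S$ be a variety over $A$ and $h:S\times_AG\to S$ the induced $R$-torsor. On integral Chow groups $h^*$ is surjective, and its kernel is generated by the images of the operators $c_1(L_\chi)$. Modulo algebraic equivalence $h^*$ is bijective.
\end{lem}
\begin{proof}
The group $R$ is a product of copies of $\mathbb G_a$ and $\mathbb G_m$. So $h$ is a composite of affine bundles and of complements of zero sections in line bundles $L_\chi$. Apply homotopy invariance and the localization sequence, which also hold modulo algebraic equivalence \cite[Section 10.3]{Fu}.
\end{proof}

In particular, for $C$ nonsingular every line bundle on $G\times C$ comes from $A\times C$. Also, the kernel of $\Pic(A)\to\Pic(G)$ is a countable subgroup of $\Pic^0(A)$. For $x\in X_b$, let $\cB_x$ be the restriction of $\cB$ to $G\times\{x\}$.

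\begin{lem}\label{lem:pol}
There is a polarization $\phi:A\to A^\vee$, determined by $L$, such that
\[
\cB_{tx}\simeq\cB_x\otimes\rho^*\bigl(2\phi(\rho t)\bigr)\qquad(t\in G,\ x\in X_b).
\]
\end{lem}
\begin{proof}
The pullback of $L$ by the orbit map of $x$ has the form $\rho^*M_x$, and $[M_x]\in\operatorname{NS}(A)$ is well defined. This class is constant along any nonsingular connected curve $C\to X_b$, because $m^*L$ descends to $A\times C$. As $X_b$ is connected, it does not depend on $x$.

By Borel's fixed point theorem, $R$ fixes a point of $X_b$. The orbit map of this point factors through a morphism $A\to X_b$, which is finite since stabilizers are affine. Hence $[M_x]$ is ample. Let $\phi$ be the associated polarization. Now $\cB_x=\rho^*(M_x\otimes[-1]^*M_x^{-1})$, and we may take for $M_{tx}$ the translate of $M_x$ by $\rho t$, that is $M_x\otimes\phi(\rho t)$. The formula follows.
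\end{proof}

\begin{lem}\label{lem:dim}
Let $b$ be a closed point and $D\subset X_b$ a closed subset. If $\cB_x\otimes\cB_{x'}^{-1}$ is torsion in $\Pic(G)$ for all $x,x'\in D$, then $\dim D\leq\delta(b)$.
\end{lem}
\begin{proof}
For $x\in D$, the closed set $\{t\in G:tx\in D\}$ has countable image in $A$ by Lemma \ref{lem:pol}. Its dimension is therefore at most $\delta(b)$. Every nonempty fiber of the action map $G\times D\to X_b$ is isomorphic to such a set. Hence $g+\dim D\leq g+\delta(b)$.
\end{proof}

\subsection{Codimension Bounds}
Let $m_1,m_2$ be the actions of $J$ on the two factors of $X\times_BX$. We call $\cQ\in D^b(X\times_BX)$ \emph{twisted homogeneous} if there are line bundles $\cN_1,\cN_2$ on $J\times_BX$ with
\begin{equation}\label{eq:twist}
m_1^*\cQ\simeq p^*\cQ\otimes\cN_1(t,x_2),\qquad m_2^*\cQ\simeq p^*\cQ\otimes\cN_2(t,x_1).
\end{equation}
We call $\cQ$ \emph{nondegenerate} if moreover, for some $L$ and some $n\geq1$, each $\cN_i$ is isomorphic to $\cB^n$ up to a line bundle from $J$.

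\begin{prop}\label{prop:codim}
Suppose $E$ is homogeneous, $\cQ$ and $\cQ'$ are twisted homogeneous, and one of them is nondegenerate. Then the support of the complex $\cK$ in \eqref{eq:K} has dimension at most $\dim X$.
\end{prop}
\begin{proof}
By symmetry assume that $\cQ'$ is nondegenerate. Let $J$ act on the middle factor of $X\times_BX\times_BX$. The pullbacks of $p_{12}^*\cQ\otimes p_2^*E\otimes p_{23}^*\cQ'$ by the action and by the projection differ by $\cN(t,x_1)\otimes\cB(t,x_3)^n$, for some line bundle $\cN$ on $J\times_BX$. The map $p_{13}$ is invariant under this action. Flat base change therefore gives
\[
p^*\cK\simeq p^*\cK\otimes\cN(t,x_1)\otimes\cB(t,x_3)^n
\]
on $J\times_BX\times_BX$.

Let $(x_1,x_3)$ be a closed point over $b$ at which some cohomology sheaf of $\cK$ has a fiber of dimension $r>0$. Restrict the induced isomorphism of cohomology sheaves to $J_b\times\{(x_1,x_3)\}$. We get $\mathcal O^{\oplus r}\simeq(\cN_{x_1}\otimes\cB_{x_3}^n)^{\oplus r}$. Taking determinants shows that $\cN_{x_1}\otimes\cB^n_{x_3}$ is torsion.

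By Lemma \ref{lem:dim}, for fixed $x_1$ such points $x_3$ form a set of dimension at most $\delta(b)$. So the support of $\cK$ has dimension at most $g+\delta(b)$ over $b$. By $\delta$-regularity its total dimension is at most $g+\dim B$.
\end{proof}

\subsection{Fourier Vanishing}
\begin{defn}\label{def:datum}
A \emph{Fourier datum} consists of a nonsingular equidimensional $B$-scheme $W$ with an action of $J\times_BJ$, an equivariant projective morphism $w:W\to X\times_BX$, and a line bundle $\cL$ on $W$ such that, for some $L$,
\begin{equation}\label{eq:datum}
m_1^*\cL\simeq p^*\cL\otimes\cB(t,x_2),\qquad m_2^*\cL\simeq p^*\cL\otimes\cB(t,x_1).
\end{equation}
Its \emph{kernels} are $\FF=w_*e^{\xi}$ and $\cF=w_*e^{-\xi}$, where $\xi=c_1(\cL)$.
\end{defn}

Let $\mathscr F^j$ be the span of the components $\FF_j=\pm\cF_j$ over all Fourier data. Let $\mathscr A\subset\Corr^0_B(X,X)$ be the unital algebra generated by the spaces $\mathscr F^j\circ\mathscr F^{2g-j}$.

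\begin{prop}[Fourier vanishing]\label{prop:FV}
Let $z\in\mathscr F^i$, $\gamma\in\CH^k_\hg(X)$ and $u,u'\in\mathscr A$. Let $z'$ be an element of $\mathscr F^j$, or else $z'=\tau(\cQ)_j$ with $\cQ$ twisted homogeneous. If $i+j+k<2g$, then
\[
z\circ u\circ\gamma\circ u'\circ z'=0,\qquad z'\circ u\circ\gamma\circ u'\circ z=0.
\]
\end{prop}
\begin{proof}
Take a Fourier datum. If $E$ on $W$ is homogeneous for $J\times_BJ$ and $N\geq1$, then $w_*(\cL^N\otimes E)$ is nondegenerate. Its $\tau$-class is $w_*(e^{N\xi}\ch(E)\td(T_W))$. By Lemma \ref{lem:hg}, $\td(T_W)^{-1}$ is a homogeneous class. So $w_*e^{N\xi}$ is a linear combination of $\tau$-classes of nondegenerate complexes. Varying $N$, the same holds for each $w_*\xi^n$, and hence for every element of $\mathscr F^i$.

Suppose $u=u'=1$ and $z'=\tau(\cQ)_j$. The class $\gamma\td(T_X)$ is homogeneous. So by \eqref{eq:RR}, $z\circ\gamma\circ\tau(\cQ)$ is a combination of classes $\tau(\cK)$ with $\cK$ as in Proposition \ref{prop:codim}. It therefore has no component of dimension greater than $\dim X$, that is, none of negative degree. Its component of degree $i+j+k-2g$ is $z\circ\gamma\circ z'$, which must vanish. The other order is symmetric. An element of $\mathscr F^j$ is a combination of classes $\tau(\cQ)_j$, so that case follows.

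In general, expand $u$ and $u'$ into words. In each resulting word, an odd number of letters stands on each side of $\gamma$. We can thus regroup the word into consecutive factors $z_1\circ z_2$ and one factor $z_1\circ\gamma\circ z_2$. By the case just treated, each factor is zero or has degree at least $0$. The word has negative degree, so some factor is zero.
\end{proof}

\begin{lem}\label{lem:inv}
For any Fourier datum, $\FF\circ\cF$ is invariant.
\end{lem}
\begin{proof}
Base change to $J$ and put $\mathfrak b=c_1(\cB)$. By \eqref{eq:datum} we have $\mathbf t^*\circ\FF=\FF\circ e^{\mathfrak b}$ and $\cF\circ\mathbf t_*=e^{-\mathfrak b}\circ\cF$. Hence $\mathbf t^*\circ\FF\circ\cF\circ\mathbf t_*=\FF\circ\cF$.
\end{proof}

\section{Construction of the Motivic Perverse Filtration}\label{sec3}

\subsection{A Kernel for Each Subvariety of the Base}\label{sec:model}
Fix $L$ and an irreducible closed subset $T\subset B$ of codimension $c$, with generic point $\eta$. We now write $G,R,A,\phi$ for the objects attached to $\eta$. They are defined over $\mathbb C(T)$, since they are canonical. Put $\delta=\dim R$, so that $c\geq\delta$. Let $\cP$ be the pullback of the normalized Poincar\'e bundle by $1\times2\phi:A\times A\to A\times A^\vee$. It is symmetric, and additive in each variable.

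\begin{lem}\label{lem:model}
There are a smooth projective $\eta$-scheme $Y$ of pure dimension $g$ with a $G$-action, an equivariant surjection $\nu:Y\to X_\eta$, and an equivariant morphism $a:Y\to A$, such that $(1\times\nu)^*\cB\simeq(\rho\times a)^*\cP$.
\end{lem}
\begin{proof}
It suffices to work over an algebraic closure. The result then descends to a finite extension of $\mathbb C(T)$, and we regard it as a scheme over $\eta$.

Let $Y'$ be the disjoint union of equivariant resolutions of the reduced irreducible components of the fiber. On $G\times Y'$ the bundle $m^*L$ is the pullback of a line bundle $M$ on $A\times Y'$. Then $M\otimes[-1]^*M^{-1}$ is a rigidified family of algebraically trivial line bundles on $A$, and its pullback is $\cB$. It defines a morphism $\lambda:Y'\to A^\vee$.

By Lemma \ref{lem:pol}, the morphism $(t,y)\mapsto\lambda(ty)-\lambda(y)-2\phi(\rho t)$ takes countably many values. It is thus locally constant, and it vanishes for $t=0$, so it is zero. Take for $Y$ the fiber product of $\lambda$ and $2\phi:A\to A^\vee$, and for $a$ the second projection.
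\end{proof}

Choose an open set $U\subset B$ meeting $T$, with $T_U=T\cap U$ nonsingular, such that all these objects and their properties extend over $T_U$. We keep the same letters, and shrink $U$ when needed. Let $\pi_0(Y)\to T_U$ be the finite \'etale scheme of connected components of the fibers of $Y$. Put $\tilde A=A\times_{T_U}\pi_0(Y)$, and from now on view $a$ as a map $Y\to\tilde A$. The correspondences $\nu_*$ and $\nu^*$ have degrees $c$ and $0$.

\begin{lem}\label{lem:alg}
Let $u\in\Corr^0_B(X,X)$ be invariant and let $b$ be a geometric point of $T_U$. Write $Y_1,\dots,Y_r$ for the components of $Y_b$, so that $\tilde A_b$ consists of $r$ copies of $A_b$. There is a section $s:\tilde A_b\to Y_b$ of $a$ such that, modulo algebraic equivalence on $Y_b\times Y_b$,
\[
\nu^*\circ u\circ\nu_*\sim
\begin{cases}0&\text{if }c>\delta,\\ s_*\circ\mu\circ s^*&\text{if }c=\delta.\end{cases}
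\]
Here $\mu$ is a rational $r\times r$ matrix, viewed as a self-correspondence of $\tilde A_b$.
\end{lem}
\begin{proof}
We work over $b$ and omit it from the notation. The equivariant map $Y_i\to A$ is smooth and surjective. Let $F_i$ be its fiber over $0$. Then $Y_i=G\times^RF_i$, so $F_i$ is nonsingular, projective and connected, of dimension $\delta$. Choose an $R$-fixed point $y_i\in F_i$. Its orbit map gives a section $s_i:A\to Y_i$, and these sections form $s$.

The restriction $\zeta\in\CH_{g-c}(Y_i\times Y_j)$ of $\nu^*\circ u\circ\nu_*$ is invariant. The action map
\[
h:G\times(F_i\times Y_j)\longrightarrow Y_i\times Y_j
\]
is the $R$-torsor pulled back from $\rho$ along $Y_i\times Y_j\to Y_i\to A$. By invariance, $h^*\zeta=[G]\times\zeta'$, where $\zeta'\in\CH_{\delta-c}(F_i\times Y_j)$ is the restriction of $\zeta$.

If $c>\delta$, then $\zeta'=0$. If $c=\delta$, then $\zeta'$ is a zero-cycle, so it is algebraically equivalent to a multiple of the point $(y_i,y_j)$. Moreover $[G]\times[(y_i,y_j)]=h^*(s_i,s_j)_*[A]$. In both cases we conclude by Lemma \ref{lem:torsor}.
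\end{proof}

Let $\ell$ be the class $c_1(\cP)$ on $\tilde A\times_{\pi_0(Y)}\tilde A$. This scheme is open and closed in $\tilde A\times_{T_U}\tilde A$, so the powers of $\ell$ are self-correspondences of $\tilde A$.

\begin{prop}\label{prop:kernel}
There is a Fourier datum whose kernels $\FF_T,\cF_T$ are supported over $T$ and satisfy, over a small enough $U$,
\[
\FF_T=\alpha\circ e^{\ell}\circ\beta,\qquad\cF_T=\alpha\circ e^{-\ell}\circ\beta,
\]
where $\alpha=\nu_*\circ a^*$ and $\beta=a_*\circ\nu^*$.
\end{prop}
\begin{proof}
Let $W_0$ be the fiber of $Y\times_{\pi_0(Y)}Y$ over $\eta$. It carries an action of $G\times G$, and is generically finite over its image in $X\times_BX$. Let $W'$ be the relative normalization of $X\times_BX$ in $W_0$. Relative normalization commutes with smooth base change, so $J\times_BJ$ acts on $W'$. Let $W\to W'$ be an equivariant resolution.

The fiber $W_\eta$ is smooth and equivariantly birational to $W_0$. A rational map from a smooth variety to an abelian variety is a morphism, so $a\times a$ induces an equivariant morphism $W_\eta\to A\times A$. Pull back $\cP$, and extend the result in any way to a line bundle $\cL$ on $W$.

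Over $\eta$, the identities \eqref{eq:datum} follow from Lemma \ref{lem:model}, as $\cP$ is symmetric and additive. So the ratio of the two sides of either identity is a line bundle on $J\times_BW$ which is trivial over the generic points of $W$. Since $W$ is nonsingular and $J$ is smooth with connected fibers, this ratio is pulled back from $W$. It is trivial along the zero section, hence trivial. Thus $(W,w,\cL)$ is a Fourier datum.

Over $\eta$ its kernels can be computed on $W_0$, by passing to a common birational model. This gives the formulas over $\eta$, and hence over some $U$.
\end{proof}

We set
\[
\ee_{T,j}=(\FF_T)_j\circ(\cF_T)_{2g-j},\qquad\ee_T=\sum_{j=0}^{2g}\ee_{T,j}.
\]
These lie in $\mathscr A$. By Lemma \ref{lem:inv}, $\ee_T$ is invariant, as it is the degree $0$ part of $\FF_T\circ\cF_T$.

\subsection{The Action on Perverse Cohomology}
The next statement contains a form of Ng\^o's support theorem. Its proof uses the intersection forms of \cite{dCM}.

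\begin{prop}\label{prop:supp}
Let $T$ be a support. Then $c=\delta$, and $\ee_{T,j}$ acts invertibly on $K^j_T$ and by zero on $K^{j'}_T$ for $j'\neq j$.
\end{prop}
\begin{proof}
Let $b\in T_U$ be a general closed point, and $\iota:T_U\to U$ the inclusion. On stalk cohomology at $b$, the natural map $\iota^!\pi_*\Q\to\iota^*\pi_*\Q$ is
\[
\kappa:H_{2g+2c-d}(X_b)(-g-c)\longrightarrow H^d(X_b).
\]
It is an isomorphism on the summands with strict support $T$. It vanishes on those with larger support, by the stalk and costalk conditions for intersection complexes. So its image $H^d$ is the stalk of $K_T^{d-c}$. A correspondence of degree $0$ preserves $H=\bigoplus_dH^d$, and acts there as it does on the stalks of the $K^j_T$. It suffices to compute on $H$.

The map $\kappa$ is a morphism of mixed Hodge structures: it is the map from cohomology supported on $X_b$ to $H^d(X_b)$, for the preimage of a normal slice to $T$ at $b$. Its source has weights $\geq d$ and its target has weights $\leq d$. By \cite[Proposition 8.2.5]{De}, the kernel of $\nu^*:H^d(X_b)\to H^d(Y_b)$ is the part of weight $<d$. Dually, $H_\bullet(Y_b)$ surjects onto the weight $d$ part of the source. By strictness, the stalk of $\nu_*$ has image $H$, and $\nu^*$ is injective on $H$. Hence $\nu^*\circ\nu_*$ has rank $\dim H>0$ on $H^\bullet(Y_b)$.

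Apply Lemma \ref{lem:alg} to $u=1$. It gives $c=\delta$, and $\nu^*\circ\nu_*=s_*\circ\mu\circ s^*$ in cohomology. As $s$ is a section of $a$, we get $\beta\circ\alpha=\mu$ on
\[
H^\bullet(\tilde A_b)=H^\bullet(A_b)\otimes\Q^r.
\]
The matrix $\mu$ is symmetric, because $\beta$ is the transpose of $\alpha$. It is rational, so it is invertible on its image.

Since $s_*$ is injective and $s^*$ is surjective, $\beta\circ\alpha$ also has rank $\dim H$. It factors through $H$, so $\beta$ maps $H$ isomorphically onto $H^\bullet(A_b)\otimes\operatorname{im}\mu$. The map $\beta$ lowers degrees by $2\delta$. It therefore identifies the stalk of $K^j_T$ with $H^{j-\delta}(A_b)\otimes\operatorname{im}\mu$.

Put $i=j-\delta$ and $n=2(g-\delta)$, and assume $0\leq i\leq n$; otherwise $K^j_T$ and $\ee_{T,j}$ both vanish over $U$. Proposition \ref{prop:kernel} gives
\[
\beta\circ\ee_{T,j}=\left(\Bigl(\frac{\ell^i}{i!}\circ\frac{(-\ell)^{n-i}}{(n-i)!}\Bigr)\otimes\mu^2\right)\circ\beta.
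\]
The class $\ell$ is a nondegenerate element of $H^1(A_b)\otimes H^1(A_b)$. So $\ell^i$ maps $H^{n-i}(A_b)$ isomorphically onto $H^i(A_b)$ and kills the other degrees. The first tensor factor above is thus invertible on $H^i(A_b)$ and zero in the other degrees. The proposition follows.
\end{proof}

\subsection{Nilpotence}
We use two known results over an algebraically closed field of characteristic $0$. A homologically trivial self-correspondence of degree $0$ of a finite disjoint union of abelian varieties is nilpotent \cite[Proposition 7.5, Example 9.1]{Ki}. An algebraically trivial self-correspondence of degree $0$ of any smooth projective variety is nilpotent \cite{Voe,Voi}.

\begin{prop}\label{prop:nil}
Let $u\in\Corr^0_B(X,X)$ be invariant. If its realization is nilpotent, then $u$ is nilpotent.
\end{prop}
\begin{proof}
Let $T_0\subset B$ be minimal among the closed sets over which some power of $u$ is supported, and replace $u$ by that power. Suppose that $T_0$ has an irreducible component $T$. Take $U$ as in Section \ref{sec:model}, disjoint from the other components. We show that a power of $u$ vanishes over $U$, after shrinking $U$. A further power is then supported over $T_0\setminus U$, which is a contradiction.

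The map $\nu\times\nu$ is proper and surjects onto the part of $X\times_BX$ over $T_U$. So it is surjective on rational Chow groups, and over $U$ we can write
\[
u=\nu_*\circ v\circ\nu^*,\qquad v\in\Corr_U^{-c}(Y,Y).
\]
We do not know that $v$ is invariant, and will not need it. Put $\varepsilon=v\circ\nu^*\circ\nu_*$, which has degree $0$. Then
\[
u^{N+1}=\nu_*\circ\varepsilon^N\circ v\circ\nu^*,\qquad\varepsilon^{N+1}=v\circ(\nu^*\circ u^N\circ\nu_*).
\]
By the second formula, $\varepsilon$ is nilpotent on the cohomology of the closed fibers of $Y$. By smooth proper base change, the same holds on the geometric generic fiber.

On that fiber, apply Lemma \ref{lem:alg} to the second formula with $N=1$. If $c>\delta$, then $\varepsilon^2$ is algebraically trivial. If $c=\delta$, then $\varepsilon^2$ is algebraically equivalent to $x\circ s^*$, where $x=v\circ s_*\circ\mu$. The self-correspondence $s^*\circ x$ of $\tilde A$ is then homologically nilpotent, so it is nilpotent by Kimura's theorem. Hence $x\circ s^*$ is nilpotent.

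In both cases a power of $\varepsilon$ is algebraically trivial, so $\varepsilon$ is nilpotent on the geometric generic fiber. As the coefficients are rational, $\varepsilon^N=0$ over a dense open subset of $T$ for some $N$. The first formula finishes the proof.
\end{proof}

\subsection{The Projectors}\label{sec:proj}
Consider $\ee=\sum_Tn_T\ee_T$, summed over the finitely many supports, with $n_T\in\Q$. On $\bigoplus_jK^j_T$, the term $\ee_{T'}$ acts by zero unless $T'\supset T$, and $\ee_T$ acts invertibly by Proposition \ref{prop:supp}. We choose the $n_T$ by decreasing dimension of $T$, avoiding finitely many values at each step, so that $\ee$ acts invertibly on every $K^j$.

The algebra $\operatorname{End}(\bigoplus_jK^j)$ is finite-dimensional. So there is a polynomial $f$ with $f(0)=1$ such that $f(\ee)$ acts by zero on every $K^j$. The realization of $f(\ee)$ is then nilpotent. Since $f(\ee)$ is invariant, it is nilpotent by Proposition \ref{prop:nil}. Hence $\ee$ is invertible, and $\ee^{-1}\in\Q[\ee]\subset\mathscr A$. We define
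\begin{equation}\label{eq:proj}
\pp_k=\ee^{-1}\circ\sum_T\sum_{j\leq k}n_T\ee_{T,j},\qquad\text{so that}\qquad\qq_{k+1}=\ee^{-1}\circ\sum_T\sum_{j>k}n_T\ee_{T,j}.
\end{equation}

\begin{prop}\label{prop:filt}
The $\pp_k$ define a motivic perverse filtration. It is independent of $L$ and of the other choices. For compactified Jacobians as in \cite{Gh}, it equals each of the filtrations $P^{(\alpha)}$ defined there.
\end{prop}
\begin{proof}
For $u\in\mathscr A$, Proposition \ref{prop:FV} with $\gamma=1$ gives
\begin{equation}\label{eq:orth}
\qq_{k+1}\circ u\circ\mathscr F^j=0\quad(j\leq k),\qquad\mathscr F^{2g-j}\circ u\circ\pp_k=0\quad(j>k).
\end{equation}
Thus $\qq_{k+1}\circ\pp_i=0$ for $i\leq k$. So $\pp_k$ is a projector and $\pp_{k+1}\circ\pp_k=\pp_k$. Clearly $\pp_{-1}=0$ and $\pp_{2g}=1$.

By \eqref{eq:orth}, $\qq_{k+1}\circ\ee_{T,j}=0$ for $j\leq k$, and $\ee_{T,j}\circ\pp_k=0$ for $j>k$. By Proposition \ref{prop:supp}, $\pp_k$ is therefore the identity on $K^j_T$ for $j\leq k$, and zero for $j>k$. So the image of its realization is ${}^p\tau_{\leq k+\dim B}\pi_*\Q$.

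If $\pp'_k$ comes from other choices, then \eqref{eq:orth} gives $\qq_{k+1}\circ\pp'_k=0$, and symmetrically $\qq'_{k+1}\circ\pp_k=0$.

Finally, let $X=\bar J$. Arinkin's Poincar\'e sheaf is twisted homogeneous by the theorem of the square \cite[Lemma 6.5]{A2}. To see this over $B$, note that the two sides of \eqref{eq:twist} are reflexive sheaves of rank one on a normal variety with integral fibers over $B$. They agree over the locus of smooth curves, so they differ by a line bundle from $B$, which can be absorbed into $\cN_i$. The kernel of the inverse transform is twisted homogeneous too, since it is the dual sheaf tensored by $\omega_\pi[g]$.

Ghosh's Fourier transforms $\mathfrak G=\FF_\alpha$ and $\mathfrak G^{-1}$ are the $\tau$-classes of these two kernels, composed on both sides with homogeneous classes. His projectors are
\[
\pp^{(\alpha)}_k=\sum_{j\leq k}\mathfrak G_j\circ\mathfrak G^{-1}_{2g-j}=1-\sum_{j>k}\mathfrak G_j\circ\mathfrak G^{-1}_{2g-j}.
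\]
Proposition \ref{prop:FV} gives $\qq_{k+1}\circ\mathfrak G_j=0$ for $j\leq k$, and $\mathfrak G^{-1}_{2g-j}\circ\pp_k=0$ for $j>k$. So the filtrations are equal. The case $\alpha=0$ is the filtration of \cite{MSY1}.
\end{proof}

\section{Perversity of the Chern Classes}\label{sec4}

\subsection{Proof of Theorem \ref{thm:main}}
Let $\gamma\in\CH^k_\hg(X)$. By \eqref{eq:proj}, $\qq_{i+k+1}\circ\gamma\circ\pp_i$ is a sum of terms, each containing a factor
\begin{equation}\label{eq:word}
(\cF_T)_{2g-j}\circ\gamma\circ\ee^{-1}\circ(\FF_{T'})_{j'}
\end{equation}
with $j>i+k$ and $j'\leq i$. We have $(2g-j)+j'+k<2g$, so this factor vanishes by Proposition \ref{prop:FV}. Hence $\gamma$ has strong perversity $k$. Together with Lemma \ref{lem:hg} and Proposition \ref{prop:filt}, this proves the theorem.\qed

\medskip
Here is a consequence that does not mention the filtration.

\begin{cor}
If $\gamma\in\CH^k_\hg(X)$ and $k<2g$, then $\pi_*\gamma=0$ in $\CH^{k-g}(B)$. In particular, if $B$ is projective of dimension less than $g$, all Chern numbers of $X$ vanish.
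\end{cor}
\begin{proof}
The structure sheaf of $X\times_BX$ is twisted homogeneous, and the codimension $0$ part of its $\tau$-class is $\pi^*\circ\pi_*$. By Proposition \ref{prop:FV}, $\pi^*\circ\pi_*\circ\pp_k=0$. Since $\gamma=\pp_k\gamma$, we get $\pi^*\pi_*\gamma=0$. The map $\pi^*$ is injective, because $\pi_*(c_1(L)^g\cdot\pi^*(-))$ is multiplication by a positive integer.
\end{proof}

\subsection{Proof of Theorem \ref{thm:parity}}
We prove a more general statement.

\begin{prop}\label{prop:parity}
Let $\pi$ be an Ng\^o fibration whose only support is $B$. Let $\sigma$ be an involution of $X$ over $B$ with $\sigma(tx)=(-t)\sigma(x)$. Then every $\sigma$-invariant class $\gamma\in\CH^k_\hg(X)$ has strong perversity $2\lfloor k/2\rfloor$.
\end{prop}
\begin{proof}
We may assume that $k$ is odd. Choose $L$ with $\sigma^*L\simeq L$. Then
\[
\cB(t,\sigma x)\simeq\cB(t,x)^{-1}\simeq\cB(-t,x).
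\]
Let $(W,w,\cL)$ be the datum of Proposition \ref{prop:kernel} for $T=B$. Its kernel has components $\FF_j=w_*\xi^j/j!=(-1)^j\cF_j$.

Compose $w$ with $\sigma$ on one factor, invert the action of the corresponding copy of $J$, and replace $\cL$ by $\cL^{-1}$. By the displayed formula, the result is again a Fourier datum. We can do this on either factor or on both. The disjoint union of the four data has a kernel with components
\[
(1+(-1)^j\sigma^*)\circ\FF_j\circ(1+(-1)^j\sigma^*).
\]
On a general fiber, $\sigma^*$ acts on $H^j$ by $(-1)^j$, while $\FF_j$ maps $H^{2g-j}$ to $H^j$ and kills the other degrees. So there the new components act as $4\FF_j$, and Proposition \ref{prop:supp} still holds for the new datum. We use it in Section \ref{sec:proj}; by \eqref{eq:orth} this gives the same filtration. We may thus assume
\[
\sigma^*\circ\FF_j=\FF_j\circ\sigma^*=(-1)^j\FF_j,
\]
and the same for $\cF_j$.

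As correspondences, $\gamma=\sigma^*\circ\gamma\circ\sigma^*$. Hence $\cF_j\circ\gamma\circ\FF_{j'}=0$ when $j+j'$ is odd. When $j+j'$ is even, its degree $j+j'+k-2g$ is odd. By Proposition \ref{prop:FV}, this correspondence is therefore zero or of degree at least $1$.

Now $\qq_{i+k}\circ\gamma\circ\pp_i$ is a sum of terms containing a factor \eqref{eq:word} with $j\geq i+k$ and $j'\leq i$. Such a factor has degree at most $0$. Expand $\ee^{-1}$ as a polynomial in $\ee$. The factor becomes a combination of products of one term $\cF_\bullet\circ\gamma\circ\FF_\bullet$ and several terms $\cF_\bullet\circ\FF_\bullet$. A nonzero such product has degree at least $1$. So $\qq_{i+k}\circ\gamma\circ\pp_i=0$.
\end{proof}

Let $\bar J\to B$ be as in Theorem \ref{thm:parity}. The relative Jacobian acts on it, and a line bundle that fixes a point of $\bar J$ is trivial on the normalization of the curve. So the stabilizers are affine. The fibration is $\delta$-regular by the Severi inequality, and $B$ is its only support; see \cite[Lemma 2.1, Proposition 1.2]{Gh}. Both facts are \'etale local on $B$, so they need no section.

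The curves are Gorenstein, so $\sigma(F)=\mathcal Hom(F,\mathcal O)$ is an involution of $\bar J$, and it inverts the action. The Chern classes of $T_{\bar J}$ are invariant under every automorphism. Theorem \ref{thm:parity} now follows from Proposition \ref{prop:parity}.\qed

\subsection{Examples}\label{sec:ex}
We prove Theorem \ref{thm:sharp}. The following standard facts hold for any weak abelian fibration. Cup product with a divisor class maps $P_j$ to $P_{j+2}$, and classes from $B$ preserve $P_j$. The perverse filtration of a product of fibrations is the tensor product filtration. Finally, a perverse sheaf on $B$ has no cohomology above degree $\dim B$, so
\begin{equation}\label{eq:top}
P_{2g-1}H^{2\dim X}(X)=0.
\end{equation}
Let $S\to\mathbb P^1$ be an elliptic K3 surface with a section and $24$ nodal fibers. The smooth locus of $S\to\mathbb P^1$ is a group scheme, which acts on $S$ and fixes the nodes.

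\begin{example}[Part (1)]
Blow up one node to get an Ng\^o fibration $S'\to\mathbb P^1$. The space $P_0H^2(S')$ is spanned by the fiber class. The class $-c_1(S')$ is that of the exceptional curve, so it has perversity exactly $1$. By \eqref{eq:top}, $c_2(S')$, which has degree $25$, has perversity exactly $2$.

Consider $X=(S')^g\times\mathbb P^k\to(\mathbb P^1)^g\times\mathbb P^k$. Write $s=\min(k,2g)=k_1+\dots+k_g$ with $0\leq k_i\leq2$. One K\"unneth component of $c_k(X)$ is
\[
c_{k_1}(S')\otimes\dots\otimes c_{k_g}(S')\otimes c_{k-s}(\mathbb P^k),
\]
and it does not lie in $P_{s-1}$. So $c_k(X)$ has perversity exactly $s$.
\end{example}

\begin{example}[Part (2)]
For $g=1$ let $M=S$. For $g\geq2$, let $M\to\mathbb P^g$ be the compactified Jacobian of the primitive linear system on a K3 surface of genus $g$ and Picard rank one. Then $M$ is a projective hyper-K\"ahler manifold of $\mathrm{K3}^{[g]}$-type \cite{Yo}. Let $q$ be its Beauville--Bogomolov form. For $0\leq i\leq g$ there are Fujiki constants $C_{g,i}$ with
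\[
\int_Mc_{2i}(M)\,x^{2g-2i}=C_{g,i}\,q(x)^{g-i}\qquad(x\in H^2(M)).
\]
They are positive. Indeed, by \cite[Theorem 4.2]{COT}, for $n=g-i$ the number $C_{g,i}$ is the coefficient of $z^g$ in
\[
\frac{(2n)!}{n!\,2^n}\Bigl(\sum_{d\geq1}d\,\sigma_1(d)z^d\Bigr)^n\prod_{d\geq1}(1-z^d)^{-24},
\]
where $\sigma_1(d)$ is the sum of the divisors of $d$.

Let $\theta$ be ample on $M$, and let $\omega$ be the pullback of the hyperplane class. Then $q(\omega)=0$ and $q(\theta,\omega)>0$. Put $x=\theta+t\omega$ and compare coefficients of $t^{g-i}$. We find
\[
\int_Mc_{2i}(M)\,\theta^{g-i}\omega^{g-i}\neq0.
\]
By \eqref{eq:top}, $c_{2i}(M)\notin P_{2i-1}$.

Now take $i=\min(\lfloor k/2\rfloor,g)$, and pull the family of curves back to $\mathbb P^g\times\mathbb P^k$. Its compactified Jacobian is $M\times\mathbb P^k$. The class $c_k$ has the K\"unneth component $c_{2i}(M)\otimes c_{k-2i}(\mathbb P^k)$, which is not in $P_{2i-1}$. By Theorem \ref{thm:parity}, $c_k$ has perversity exactly $2i$.
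\end{example}

\begin{example}[Part (3)]
Let $\pi$ be a weak abelian fibration with $B$ projective. If $\pi$ is $\delta$-regular, the bound for invariant subvarieties is part of Theorem \ref{thm:main}. Otherwise there is an irreducible $T\subset B$ whose codimension $c$ is less than the generic value $\delta$ of $\delta(b)$ on $T$.

In the geometric generic fiber over $T$, take the orbit of an $R$-fixed point. It is complete of dimension $g-\delta$. The closure $Z$ of its image in $X$ is an invariant subvariety of codimension $c+\delta$. For $\omega$ ample on $B$ we have
\[
\int_X[Z]\cdot c_1(L)^{g-\delta}\cdot\pi^*\omega^{\dim T}>0.
\]
If $[Z]$ lay in $P_{c+\delta}$, the integrand would lie in $P_{2g+c-\delta}\subset P_{2g-1}$, contrary to \eqref{eq:top}.

The bound can also fail for the tangent bundle. The fiber product $S\times_{\mathbb P^1}S$ has Euler characteristic $24$, and its singularities are $24$ ordinary double points fixed by the product group scheme. Blowing them up gives a weak abelian fibration $X\to\mathbb P^1$ with $g=2$ and $\int_Xc_3(T_X)=24+3\cdot24\neq0$. By \eqref{eq:top}, $c_3(T_X)\notin P_3H^6(X)$.
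\end{example}

\end{document}
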